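\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pp}{\partial}
\newcommand{\na}{\nabla}
\numberwithin{equation}{section}

\subjclass[2020]{35Q35, 35B50, 35B65, 76D03}
\keywords{Critical Boussinesq equations, global regularity, maximum principle}

\begin{document}

\title[The critical Boussinesq equations: a short proof]{A short proof of global regularity for the 2D Boussinesq equations with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiu, Miao, Wu and Zhang proved global regularity for the 2D Boussinesq equations with dissipation $\Lambda^\alpha u$ and $\Lambda^\beta\theta$ when $\alpha+\beta=1$ and $0.9132\ldots<\alpha<1$. We give a short proof, valid for $\frac45<\alpha<1$. It consists of one $L^q$ energy estimate and one elementary maximum principle, which compares the increments of the temperature with steps $h$ and $2h$. We also show that the Besov indices of the velocity in the original statement need a correction, and we obtain the optimal ones.
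\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem for the 2D Boussinesq system
\begin{equation}\label{BQ}
\begin{cases}
\pp_t u+u\cdot\na u+\nu\Lambda^\alpha u=-\na p+\theta\mathbf e_2,\qquad \na\cdot u=0,\\
\pp_t\theta+u\cdot\na\theta+\kappa\Lambda^\beta\theta=0,\\
u(x,0)=u_0(x),\quad \theta(x,0)=\theta_0(x),
\end{cases}
\end{equation}
for $x\in\R^2$ and $t>0$. The unknowns are the velocity $u$, the pressure $p$ and the temperature $\theta$. The coefficients $\nu$ and $\kappa$ are positive, $\mathbf e_2=(0,1)$, and $\Lambda^a$ is the Fourier multiplier with symbol $|\xi|^a$. The system describes flows driven by buoyancy, and its dissipation is called critical when $\alpha+\beta=1$.

\vskip .1in
Hmidi, Keraani and Rousset \cite{HKR1,HKR2} proved global regularity at the two ends of the critical line. The first result in its interior is due to Jiu, Miao, Wu and Zhang \cite{JMWZ}, who treated $\alpha>\frac{23-\sqrt{145}}{12}\approx0.9132$. The threshold was lowered to $0.7981\ldots$ in \cite{SW} and to $\frac{10}{13}$ in \cite{WXXY}. The range $\alpha>\frac23$ is studied in \cite{HS} and, for small $\|\theta_0\|_{L^\infty}$, in \cite{SWXY}. The recent preprint \cite{LWXY} reaches $\alpha>\frac{\sqrt{57}-5}{4}$ by means of a quadratic normal form. Our purpose is to give a simple proof of the theorem of \cite{JMWZ}, in the following form. We claim no new range of $\alpha$.

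\begin{thm}\label{main}
Let $\frac45<\alpha<1$ and $\alpha+\beta=1$. Let $\sigma>2$ and $2\le s\le\sigma$. Suppose that $u_0\in B^\sigma_{2,1}(\R^2)$ is divergence free and that $\theta_0\in B^s_{2,1}(\R^2)$. Then \eqref{BQ} has a global solution such that, for every $T>0$,
\begin{equation}\label{class}
\begin{split}
&u\in C\big([0,T];B^{\min\{\sigma,\,s+\alpha\}}_{2,1}\big)\cap L^1\big([0,T];B^{\min\{\sigma+\alpha,\,s+1\}}_{2,1}\big),\\
&\theta\in C\big([0,T];B^s_{2,1}\big)\cap L^1\big([0,T];B^{s+\beta}_{2,1}\big).
\end{split}
\end{equation}
It is the only solution with $u,\theta\in C([0,T];B^2_{2,1})$.
\end{thm}

The setting of \cite[Theorem 1.1]{JMWZ} is $s=2$ and $\sigma\ge\frac52$. The conclusion there is \eqref{class} without the two minima, that is, with
\begin{equation}\label{printed}
u\in C([0,T];B^\sigma_{2,1})\cap L^1([0,T];B^{\sigma+\alpha}_{2,1}).
\end{equation}
This part of the statement cannot hold as printed, because the force $\theta\mathbf e_2$ limits the smoothness of $u$. Proposition \ref{sharp} gives data $u_0=0$, $\theta_0\in B^2_{2,1}$ for which \eqref{printed} fails for every $\sigma\ge\frac52$, and it shows that the velocity indices in \eqref{class} are optimal for $s=2$. Thus Theorem \ref{main} is the original theorem, under the original hypotheses, with the smallest possible change of these indices. If $\theta_0\in B^{\sigma-\beta}_{2,1}$, the choice $s=\sigma-\beta$ gives \eqref{printed} as it stands.

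\vskip .1in
The whole difficulty is to bound $\|\na\theta\|_{L^\infty}$. As in \cite{HKR1,MX,JMWZ}, we combine the vorticity $\omega=\pp_1u_2-\pp_2u_1$ with the temperature by setting
$$
G=\omega-\cR\theta,\qquad \cR=\nu^{-1}\Lambda^{-\alpha}\pp_1 .
$$
We apply $\cR$ to the temperature equation and subtract the result from
\begin{equation}\label{vort}
\pp_t\omega+u\cdot\na\omega+\nu\Lambda^\alpha\omega=\pp_1\theta .
\end{equation}
This gives
\begin{equation}\label{Geq}
\pp_tG+u\cdot\na G+\nu\Lambda^\alpha G=F,\qquad F=[\cR,u\cdot\na]\theta+\kappa\Lambda^\beta\cR\theta .
\end{equation}
Following \cite{JMWZ}, we split the velocity accordingly:
\begin{equation}\label{split}
u=\widetilde u+v,\qquad v=\na^\perp\Delta^{-1}\cR\theta,\qquad \na\widetilde u=\na\na^\perp\Delta^{-1}G .
\end{equation}

The proof in \cite{JMWZ} bounds $G$ in $L^2$, then in $L^q$ for a limited range of $q$, and then in a Besov space, so that $\widetilde u$ is Lipschitz. It then treats the temperature equation as a critical surface quasi-geostrophic (SQG) equation, using the nonlinear lower bounds and the ``only small shocks'' method of \cite{CV}. The later proofs in \cite{HS,LWXY} also pass through a Besov bound. They finish by quoting, respectively, the SQG result of \cite{JMWZ} and the theorems of Silvestre \cite{S1,S2}.

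\vskip .1in
Our proof has two steps, both written in terms of
$$
\delta_hf(x)=f(x+h)-f(x),\qquad [f]_\gamma=\sup_{h\ne0}|h|^{-\gamma}\|\delta_hf\|_{L^\infty}.
$$
First, we test \eqref{Geq} with $G^{q-1}$. The forcing and the dissipation both become integrals over $h$, and they can be compared for each fixed $h$. This gives a linear differential inequality for $\|G\|_{L^q}^q$, for arbitrarily large $q$ and with no earlier bound on $G$. For large $q$, the splitting \eqref{split} then yields the hypothesis of the next theorem, which is the second step. Throughout, a function is called \emph{smooth} on $[0,T]$ if it belongs to $C^1([0,T];H^m(\R^2))$ for all $m$.

\begin{thm}\label{scalar}
Let $0<\beta<1$ and $\alpha=1-\beta$. Let $u$ and $\theta$ be smooth on $[0,T]$, with
\begin{equation}\label{theq}
\pp_t\theta+u\cdot\na\theta+\kappa\Lambda^\beta\theta=0,\qquad\na\cdot u=0 .
\end{equation}
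Assume that, for all $t\le T$, $|h|\le1$ and $0\le\gamma\le\frac\beta2$,
\begin{equation}\label{hyp}
\|\delta_hu(t)\|_{L^\infty}\le M\big(1+[\theta(t)]_\gamma\big)|h|^{\alpha+\gamma}.
\end{equation}
Then $\|\na\theta(t)\|_{L^\infty}\le C(\beta,\kappa,M,\|\theta_0\|_{W^{1,\infty}})$ for all $t\le T$.
\end{thm}

Neither step uses paraproducts, a fractional chain rule, or any regularity theorem for drift-diffusion equations. The Littlewood--Paley decomposition enters only in the routine propagation of the norms in \eqref{class}.

\vskip .1in
Several of the ideas have earlier sources. Commutator estimates that move derivatives onto the test function are used in \cite{SW,HS}, and the full $L^q$ dissipation is used to absorb the forcing in \cite{LWXY}. Theorem \ref{scalar} is proved by the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}, from which we also take moduli of the form $r-r^{1+\epsilon}$. See \cite{Ib} for the use of this method with a given drift. The propagation of a small H\"older exponent follows Constantin, Tarfulea and Vicol \cite{CTV}, and the passage from H\"older to Lipschitz bounds parallels \cite{S1,S2} and their use in \cite{LWXY}. Our lower bound for the dissipation is an analytic counterpart of the refined basic coupling of Luo and Wang \cite{LW}.

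\vskip .1in
Section \ref{sec:rep} contains the integral formulas for $v$ and $F$. Section \ref{sec:scalar} proves Theorem \ref{scalar}, and Section \ref{sec:G} bounds $G$ in $L^q$. Theorem \ref{main} is proved in Section \ref{sec:main}. Section \ref{sec:sharp}, on which nothing else depends, gives the counterexample to \eqref{printed}.

\section{Integral formulas for $v$ and the commutator}\label{sec:rep}

This section estimates the increments of $u$ and the forcing $F$. Here and in Section \ref{sec:G}, $(u,\theta)$ is a smooth solution of \eqref{BQ} on $[0,T]$, and $\alpha,\beta$ are as in Theorem \ref{main}. Constants $C,c>0$ may depend on the fixed parameters and exponents, and on upper bounds for $T$, $\|u_0\|_{B^\sigma_{2,1}}$ and $\|\theta_0\|_{B^s_{2,1}}$, but on nothing else.

For $0<a<1$ we have the classical formulas
\begin{gather}
\Lambda^af(x)=-c_a\int_{\R^2}\frac{\delta_hf(x)}{|h|^{2+a}}\,dh,\label{Lam}\\
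\Lambda^{a-1}\pp_1f(x)=\int_{\R^2}K_a(h)\,\delta_hf(x)\,dh,\qquad K_a(h)=\frac{c_a'\,h_1}{|h|^{3+a}},\label{Ka}
\end{gather}
with $c_a,c_a'>0$. Both are checked by taking the Fourier transform. We also use the standard maximum principle (see \cite{CC}), which gives
\begin{equation}\label{mp}
\begin{split}
&\|\theta(t)\|_{L^q}\le\|\theta_0\|_{L^q}\qquad(2\le q\le\infty),\\
&\|\omega(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty}+\int_0^t\|\pp_1\theta\|_{L^\infty}\,d\tau .
\end{split}
\end{equation}
The first of these bounds holds for any smooth solution of \eqref{theq}.

\begin{lemma}\label{incr}
For $2<q<\infty$, $0\le\gamma\le\frac\beta2$ and $h\in\R^2$,
\begin{align}
\|\delta_hu\|_{L^q}&\le C\big(|h|\,\|G\|_{L^q}+|h|^\alpha\|\theta\|_{L^q}\big),\label{uq}\\
\|\delta_hu\|_{L^\infty}&\le C\big(|h|^{1-\frac2q}\|G\|_{L^q}+|h|^{\alpha+\gamma}[\theta]_\gamma\big),\label{uinf}
\end{align}
where $C$ is independent of $\gamma$.
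\end{lemma}

\begin{proof}
The Riesz transforms are bounded on $L^q$, so $\|\na\widetilde u\|_{L^q}\le C\|G\|_{L^q}$. The fundamental theorem of calculus and Morrey's inequality then bound $\delta_h\widetilde u$ by the first terms in \eqref{uq} and \eqref{uinf}.

The symbol of $\theta\mapsto v$ is smooth away from the origin and homogeneous of degree $-\alpha$. Hence $v=k*\theta$, where $k$ is smooth away from the origin and homogeneous of degree $\alpha-2$. (It is a multiple of $\na^\perp\pp_1|z|^\alpha$.) For $|h|=1$, the function $\delta_hk$ is locally integrable and is $O(|z|^{\alpha-3})$ at infinity. Since $\alpha+\frac\beta2<1$, scaling gives
$$
\int|\delta_hk(z)|\,|z|^\gamma\,dz\le C|h|^{\alpha+\gamma}\qquad\text{for all }h .
$$
Moreover $\int\delta_hk\,dz=0$, because the integral over $|z|<R$ is $O(R^{\alpha-1})$ as $R\to\infty$. Therefore
$$
\delta_hv(x)=\int\delta_hk(z)\,\theta(x-z)\,dz=\int\delta_hk(z)\big(\theta(x-z)-\theta(x)\big)\,dz .
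$$
The first integral gives the second term in \eqref{uq}, and the second integral gives the second term in \eqref{uinf}.
\end{proof}

\begin{lemma}\label{force}
Let $2<q<\infty$ and $q'=\frac q{q-1}$. For every $\phi\in\bigcap_mH^m$,
$$
\Big|\int F\phi\,dx\Big|\le C\int\big(1+|h|^\beta\|G\|_{L^q}\big)\,\frac{\|\delta_h\phi\|_{L^{q'}}}{|h|^{2+2\beta}}\,dh .
$$
\end{lemma}

\begin{proof}
Formula \eqref{Ka} represents $\nu\cR$ when $a=\beta$, and $\nu\Lambda^\beta\cR$ when $a=2\beta$. Since $\na\cdot u=0$,
$$
\delta_h(u\cdot\na\phi)(x)-u(x)\cdot\na\delta_h\phi(x)=\delta_hu(x)\cdot\na\phi(x+h)=\na_h\cdot\big(\delta_hu\,\delta_h\phi\big)(x).
$$
We multiply by $K_\beta(h)$ and integrate by parts in $h$. There are no boundary terms at $0$ or at infinity, because $\delta_hu\,\delta_h\phi=O(\min\{|h|^2,1\})$. Thus
$$
\nu[\cR,u\cdot\na]\phi=-\int\na K_\beta(h)\cdot\delta_hu\;\delta_h\phi\,dh .
$$
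The operators $\cR$, $\Lambda^\beta\cR$ and $u\cdot\na$ are skew-symmetric in $L^2$, and hence so is $[\cR,u\cdot\na]$. It follows that
$$
\nu\int F\phi\,dx=\iint\theta(x)\big(\na K_\beta(h)\cdot\delta_hu(x)-\kappa K_{2\beta}(h)\big)\,\delta_h\phi(x)\,dx\,dh .
$$
By H\"older's inequality, the integral in $x$ is bounded in absolute value by
$$
C\Big(\frac{\|\theta\|_{L^\infty}\|\delta_hu\|_{L^q}}{|h|^{3+\beta}}+\frac{\|\theta\|_{L^q}}{|h|^{2+2\beta}}\Big)\|\delta_h\phi\|_{L^{q'}} .
$$
The lemma follows from \eqref{mp}, \eqref{uq} and $3+\beta-\alpha=2+2\beta$.
\end{proof}

\section{A gradient bound for a scalar with critical dissipation}\label{sec:scalar}

This section proves Theorem \ref{scalar} by applying the following maximum principle twice. We write $c_*=2^{-3-\beta}\pi\kappa c_\beta$, with $c_\beta$ as in \eqref{Lam}.

\begin{prop}\label{modulus}
Let $u$ and $\theta$ be smooth on $[0,T]$ and satisfy \eqref{theq}. Let $L>0$, and let $\rho\in C([0,2L])\cap C^1((0,2L))$ satisfy $\rho'\ge0$ and $\rho(r)\ge\frac r2$. Assume that
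\begin{equation}\label{cond}
\|\delta_hu(t)\|_{L^\infty}\,\rho'(r)\le c_*\,\frac{2\rho(r)-\rho(2r)}{r^\beta}
\end{equation}
whenever $0<r=|h|<L$ and $t\le T$. Then, for $|h|\le L$ and $t\le T$,
$$
\|\delta_h\theta(t)\|_{L^\infty}\le A\rho(|h|),\qquad A=2\|\na\theta_0\|_{L^\infty}+\frac4L\|\theta_0\|_{L^\infty}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{scalar}]
By \eqref{mp} and \eqref{hyp} with $\gamma=0$, we have $\|\delta_hu\|_{L^\infty}\le M_1|h|^\alpha$ for $|h|\le1$, where $M_1=M(1+2\|\theta_0\|_{L^\infty})$. Take $\rho(r)=r^\gamma$ and $L=\frac12$. Since $\alpha-1=-\beta$, condition \eqref{cond} holds as soon as
$$
M_1\gamma\le c_*(2-2^\gamma).
$$
We fix $\gamma\in(0,\frac\beta2]$ small enough for this. Proposition \ref{modulus}, together with \eqref{mp} for $|h|>\frac12$, bounds $[\theta(t)]_\gamma$ on $[0,T]$.

Now \eqref{hyp} gives $\|\delta_hu\|_{L^\infty}\le M_2|h|^{\alpha+\gamma}$ for $|h|\le1$ and some constant $M_2$. Take $\rho(r)=r-r^{1+\gamma/2}$, so that
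$$
2\rho(r)-\rho(2r)=(2^{1+\gamma/2}-2)\,r^{1+\gamma/2}.
$$
Choose $L\le\frac12$ so small that $\frac12\le\rho'\le1$ on $[0,2L]$ and
$$
M_2L^{\gamma/2}\le c_*(2^{1+\gamma/2}-2).
$$
Then \eqref{cond} holds again. Since $\rho(r)\le r$, Proposition \ref{modulus} gives $\|\na\theta(t)\|_{L^\infty}\le A$. The numbers $\gamma$, $M_2$, $L$ and $A$ depend only on the quantities listed in the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{modulus}]
Since $\delta_h\theta(x)=-\delta_{-h}\theta(x+h)$, it suffices to show that, for every $\epsilon>0$,
$$
g(x,h,t)=\delta_h\theta(x,t)-A\rho(|h|)-\epsilon t
$$
is nonpositive for $x\in\R^2$, $|h|\le2L$ and $0\le t\le T$. Suppose it is not. As $\theta\to0$ at spatial infinity, uniformly in $t$, the function $g$ attains a positive maximum at some point $(x,h,t)$. We have $g\le0$ when $h=0$. By \eqref{mp} and the choice of $A$, we also have $g\le0$ when $t=0$ or $|h|\ge L$. Hence $t>0$ and $0<r=|h|<L$. At this point,
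$$
\pp_t\delta_h\theta(x)\ge\epsilon,\qquad \na\theta(x)=\na\theta(x+h)=A\rho'(r)\frac hr .
$$
Subtracting equation \eqref{theq} at $x$ from the same equation at $x+h$, we find
\begin{equation}\label{upper}
\epsilon+\kappa\Lambda^\beta\delta_h\theta(x)\le A\rho'(r)\,|\delta_hu(x)| .
\end{equation}

We now bound the dissipation from below. Put
$$
w(z)=\delta_h\theta(x)-\delta_h\theta(x+z),\qquad d=\delta_h\theta(x)-A\rho(r)>0 .
$$
By maximality, $w\ge0$ and $\delta_{2h}\theta\le A\rho(2r)+d$ everywhere. Two consecutive increments of step $h$ add up to one of step $2h$, so
$$
w(z)+w(z+h)=2\delta_h\theta(x)-\delta_{2h}\theta(x+z)\ge A\big(2\rho(r)-\rho(2r)\big).
$$
If $|z|\le r$, both $z$ and $z+h$ lie in the disk of radius $2r$ about the origin. Therefore, by \eqref{Lam},
\begin{align*}
\kappa\Lambda^\beta\delta_h\theta(x)=\kappa c_\beta\int\frac{w(z)}{|z|^{2+\beta}}\,dz
&\ge\frac{\kappa c_\beta}{2(2r)^{2+\beta}}\int_{|z|\le r}\big(w(z)+w(z+h)\big)\,dz\\
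&\ge c_*A\,\frac{2\rho(r)-\rho(2r)}{r^\beta}.
\end{align*}
Together with \eqref{upper} and \eqref{cond}, this gives $\epsilon\le0$, a contradiction.
\end{proof}

\section{Global $L^q$-bound for $G$ with $q$ arbitrarily large}\label{sec:G}

This section contains the only estimate that needs the full assumption $\alpha>\frac45$, which we use in the form $\alpha>4\beta$.

\begin{thm}\label{Gq}
For every even integer $q\ge4$, we have $\|G(t)\|_{L^q}\le C$ on $[0,T]$.
\end{thm}

\begin{proof}
Set
$$
\phi=G^{q-1},\qquad X=1+\|G\|_{L^q},\qquad E(h)=\int\delta_hG\,\delta_h\phi\,dx .
$$
Testing \eqref{Geq} with $\phi$ and symmetrizing \eqref{Lam}, we obtain
\begin{equation}\label{energy}
\frac1q\frac d{dt}\|G\|_{L^q}^q+\frac{\nu c_\alpha}2\int\frac{E(h)}{|h|^{2+\alpha}}\,dh=\int F\phi\,dx .
\end{equation}
By the mean value theorem, $\delta_h\phi=W\delta_hG$ with
$$
0\le W\le(q-1)\big(G(x)^{q-2}+G(x+h)^{q-2}\big).
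$$
Thus $\delta_hG\,\delta_h\phi\ge0$ and $|\delta_h\phi|=W^{1/2}(\delta_hG\,\delta_h\phi)^{1/2}$. H\"older's inequality with $\frac1{q'}=\frac{q-2}{2q}+\frac12$ gives
$$
\|\delta_h\phi\|_{L^{q'}}\le CX^{\frac q2-1}E(h)^{\frac12}.
$$
We insert this bound in Lemma \ref{force} for $|h|\le1$. For $|h|>1$ we use instead $\|\delta_h\phi\|_{L^{q'}}\le2X^{q-1}$. Then \eqref{energy} yields
$$
\frac d{dt}\|G\|_{L^q}^q\le\int_{|h|\le1}\Big(\frac{CX^{\frac q2}E(h)^{\frac12}}{|h|^{2+2\beta}}-\frac{cE(h)}{|h|^{2+\alpha}}\Big)dh+CX^q\int_{|h|>1}\frac{dh}{|h|^{2+\beta}} .
$$
By Young's inequality, the first integrand is at most $CX^q|h|^{\alpha-4\beta-2}$. This is integrable on the unit disk because $\alpha>4\beta$. Hence
$$
\frac d{dt}\|G\|_{L^q}^q\le C\big(1+\|G\|_{L^q}^q\big).
$$
Since $\|G(0)\|_{L^q}\le C(\|u_0\|_{H^2}+\|\theta_0\|_{H^2})\le C$, Gronwall's inequality finishes the proof.
\end{proof}

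\section{Proof of Theorem \ref{main}}\label{sec:main}

It remains to combine Theorems \ref{scalar} and \ref{Gq} and to propagate the norms of the data. Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley blocks. We abbreviate $B^a=B^a_{2,1}(\R^2)$ and write
$$
\|f\|_{B^a}=\sum_{j\ge-1}2^{aj}\|\Delta_jf\|_{L^2},\qquad \cC_jf=u\cdot\na\Delta_jf-\Delta_j(u\cdot\na f).
$$
The space $B^1$ is an algebra and embeds in $L^\infty$. We use three more textbook facts, in which $\na\cdot u=0$.

\begin{enumerate}
\item[(i)] For $a>0$ (see \cite[Lemma 2.100]{BCD}),
\begin{equation}\label{comm}
\sum_j2^{aj}\|\cC_jf\|_{L^2}\le C\big(\|\na u\|_{L^\infty}\|f\|_{B^a}+\|\na f\|_{L^\infty}\|u\|_{B^a}\big).
\end{equation}
\item[(ii)] For $a>2$,
\begin{equation}\label{log}
\|\na u\|_{L^\infty}\le C\big(1+\|u\|_{L^2}+\|\omega\|_{L^\infty}\big)\log\big(e+\|u\|_{B^a}\big).
\end{equation}
Indeed, Bernstein's inequality bounds the left side by a multiple of $\|u\|_{L^2}+N\|\omega\|_{L^\infty}+2^{(2-a)N}\|u\|_{B^a}$ for every integer $N\ge1$.
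\item[(iii)] For data in $\bigcap_mH^m$, system \eqref{BQ} has a smooth solution on a maximal interval $[0,T^*)$, and its $H^3$ norm is unbounded if $T^*<\infty$. This is the classical energy method (see \cite[Chapter 3]{MB} and \cite{CN}), in which the dissipative terms have a favorable sign.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The gradient bound.} Let $(u,\theta)$ be a smooth solution on $[0,T]$. Fix an even integer $q\ge\frac4\beta$, so that $1-\frac2q\ge\alpha+\frac\beta2$. By Theorem \ref{Gq} and \eqref{uinf}, hypothesis \eqref{hyp} holds with $M\le C$. Theorem \ref{scalar}, \eqref{mp} and the $L^2$ estimate for $u$ now give
\begin{equation}\label{key}
\|\na\theta(t)\|_{L^\infty}+\|\omega(t)\|_{L^\infty}+\|u(t)\|_{L^2}\le C\qquad(t\le T).
\end{equation}

\emph{Step 2. The Besov bounds.} Put $a_j=\|\Delta_ju\|_{L^2}$ and $b_j=\|\Delta_j\theta\|_{L^2}$, and let $a_j^*(t)$ and $b_j^*(t)$ be their suprema over $[0,t]$. For $j=-1$ these are already bounded. For $j\ge0$, the $L^2$ estimates for the blocks read
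\begin{equation}\label{blocks}
a_j'+c2^{\alpha j}a_j\le b_j+\|\cC_ju\|_{L^2},\qquad b_j'+c2^{\beta j}b_j\le\|\cC_j\theta\|_{L^2}.
\end{equation}
Consequently,
\begin{align*}
a_j^*(t)&\le a_j(0)+C2^{-\alpha j}b_j^*(t)+\int_0^t\|\cC_ju\|_{L^2}\,d\tau,\\
b_j^*(t)&\le b_j(0)+\int_0^t\|\cC_j\theta\|_{L^2}\,d\tau .
\end{align*}
Let $\mu=\min\{\sigma,s+\alpha\}$, so that $\mu>2$ and $s\le\mu\le s+\alpha$. By \eqref{comm}, \eqref{log} and \eqref{key}, the function $Y=e+\sum_j(2^{\mu j}a_j^*+2^{sj}b_j^*)$ satisfies
$$
Y(t)\le C+C\int_0^t\big(\|\na u\|_{L^\infty}+\|\na\theta\|_{L^\infty}\big)Y\,d\tau\le C+C\int_0^tY\log Y\,d\tau .
$$
Hence $Y(T)\le C$. Next we integrate \eqref{blocks} over $[0,T]$. Summing the second inequality with weights $2^{sj}$ bounds $\theta$ in $L^1([0,T];B^{s+\beta})$. We can then sum the first with weights $2^{\mu'j}$, where $\mu'=\min\{\sigma,s+\beta\}\le\mu$. Altogether,
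\begin{equation}\label{apriori}
Y(T)+\int_0^T\big(\|u\|_{B^{\mu'+\alpha}}+\|\theta\|_{B^{s+\beta}}\big)\,dt\le C,
\end{equation}
and $\mu'+\alpha=\min\{\sigma+\alpha,s+1\}$.

\vskip .05in
\emph{Step 3. Existence and uniqueness.} By (iii) and \eqref{apriori} with $\sigma=s=3$, data in $\bigcap_mH^m$ give global smooth solutions. For general data, let $(u^n,\theta^n)$ be the global solution starting from $\sum_{j\le n}\Delta_j(u_0,\theta_0)$. These solutions satisfy \eqref{apriori} uniformly in $n$.

If $(u,\theta)$ and $(u+\bar u,\theta+\bar\theta)$ are two solutions in $C([0,T];B^2)$, then $Z=\|\bar u\|_{L^2}^2+\|\bar\theta\|_{L^2}^2$ obeys
$$
Z'\le2\big(1+\|\na u\|_{L^\infty}+\|\na\theta\|_{L^\infty}\big)Z .
$$
This proves uniqueness. It also shows that $(u^n,\theta^n)$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. The limit $(u,\theta)$ solves \eqref{BQ}, and it satisfies \eqref{apriori} by Fatou's lemma. Finally, $Y(T)<\infty$ implies that $\sum_j\Delta_j(u,\theta)$ converges in $B^\mu\times B^s$ uniformly on $[0,T]$. Each term is continuous in time, so the sum is too. This proves \eqref{class}.
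\end{proof}

\section{Optimality of the velocity class}\label{sec:sharp}

This section shows that the minima in \eqref{class} are necessary. Note that $u_0=0$ belongs to every $B^\sigma$, and that $\sigma+\alpha>3$ when $\sigma\ge\frac52$. By uniqueness, the following result therefore rules out \eqref{printed}.

\begin{prop}\label{sharp}
Let $\frac45<\alpha<1$, $\alpha+\beta=1$ and $u_0=0$. There is $\theta_0\in B^2$ such that, for all $T,\epsilon>0$, the solution given by Theorem \ref{main} satisfies
$$
u\notin L^1([0,T];B^{3+\epsilon})\qquad\text{and}\qquad u\notin L^\infty([0,T];B^{2+\alpha+\epsilon}).
$$
\end{prop}

\begin{proof}
Take $\widehat{\theta_0}(\xi)=(1+|\xi|)^{-3}(\log(2+|\xi|))^{-2}$. Then $\theta_0\in B^2$, and $m_j=\|\Delta_j\pp_1\theta_0\|_{L^2}$ is comparable to $j^{-2}2^{-j}$ for large $j$. By Theorem \ref{main}, $u\in C([0,T];B^{2+\alpha})$ and $\theta\in C([0,T];B^2)$. The functions $\zeta=\Delta_j\omega$ and $\eta=\Delta_j\pp_1\theta$ solve
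$$
(\pp_t+u\cdot\na+\nu\Lambda^\alpha)\zeta=\eta+f_1,\qquad(\pp_t+u\cdot\na+\kappa\Lambda^\beta)\eta=f_2,
$$
where $f_1=\cC_j\omega$ and $f_2=\cC_j\pp_1\theta-\Delta_j(\pp_1u\cdot\na\theta)$. For $0<a<2$, the left side of \eqref{comm} is also bounded by $C\|u\|_{B^2}\|f\|_{B^a}$, again by \cite[Lemma 2.100]{BCD}. We use this with $a=1+\alpha$ and $a=1$. Since $B^1$ is an algebra, we obtain on $[0,T]$
$$
\|\zeta\|_{L^2}+\|f_1\|_{L^2}\le C2^{-(1+\alpha)j},\qquad\|f_2\|_{L^2}\le C2^{-j}.
$$

Let $j$ be large and put $t_j=2^{-\beta j}$. We have
$$
\Big|\frac d{dt}\|\eta\|_{L^2}\Big|\le C2^{\beta j}\|\eta\|_{L^2}+C2^{-j}
$$
and $t_j2^{-j}=o(m_j)$. Gronwall's inequality thus gives $cm_j\le\|\eta\|_{L^2}\le Cm_j$ on $[0,t_j]$. The transport terms cancel in the identity
$$
\frac d{dt}\langle\zeta,\eta\rangle=\|\eta\|_{L^2}^2+\langle f_1,\eta\rangle+\big\langle\zeta,\,f_2-(\nu\Lambda^\alpha+\kappa\Lambda^\beta)\eta\big\rangle ,
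$$
where $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. We integrate it over $[0,t_j]$, use $2^{-j}\le C2^{\alpha j}m_j$, and divide by $m_j$. The result is
$$
t_jm_j\le C2^{-(1+\alpha)j}+C2^{\alpha j}\int_0^{t_j}\|\zeta\|_{L^2}\,dt .
$$
The first term on the right is $o(t_jm_j)$ because $\alpha>\beta$. Since $\|\zeta\|_{L^2}\le C2^j\|\Delta_ju\|_{L^2}$, we conclude that, for all large $j$,
$$
\int_0^{t_j}\|\Delta_ju\|_{L^2}\,dt\ge cj^{-2}2^{-3j},\qquad\text{so}\qquad\sup_{t\le t_j}\|\Delta_ju\|_{L^2}\ge cj^{-2}2^{-(2+\alpha)j}.
$$
Both assertions follow.
\end{proof}

\end{document}
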